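\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Abar}{\overline{A}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\col}{\operatorname{col}}

\begin{document}

\title[Categoricity for Algebraic Fields via Small Subsets]
{Computable Categoricity for Algebraic Fields\\ via Small Subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Hirschfeldt, Kramer, Miller, and
Shlapentokh that the index set of the computably categorical algebraic fields
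is $\Pi^0_4$-complete. To c.e.\ sets $B\subseteq A$ we attach an explicit
radical extension of $\Q$, which is computably categorical exactly when $B$
satisfies a weak form of Lachlan's smallness condition in $A$. We then show,
without a priority argument, that this condition is $\Pi^0_4$-hard.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Two effective presentations of one field need not be effectively isomorphic.
This discovery of Fr\"ohlich and Shepherdson \cite{FS56} is the origin of the
following notions.

\begin{definition}
\label{defn:cc}
A field with domain $\omega$ is \emph{computable} if its addition and
multiplication are computable. Such a field $F$ is \emph{computably
categorical} if each computable field isomorphic to $F$ is computably
isomorphic to $F$. It is \emph{relatively computably categorical} if the atomic
diagram of each field $E\cong F$ with domain $\omega$ computes an isomorphism
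between $F$ and $E$.
\end{definition}

One measures the difficulty of recognizing such a property by the complexity of
its index set. Relative computable categoricity has a syntactic description
\cite{AKMS89,C90}, and its index set is $\Sigma^0_3$ \cite{DKLT13}. Computable
categoricity is $\Pi^1_1$-complete for structures in general \cite{DKLLMT15},
and even for fields \cite{MPSS18}. The \emph{algebraic} fields, those algebraic
over their prime subfields, fall between these extremes. Hirschfeldt, Kramer,
Miller, and Shlapentokh proved in \cite[Theorem 5.4]{HKMS15} that for them
computable categoricity is $\Pi^0_4$-complete. Melnikov and Ng \cite{MN18}
later found the same complexity for torsion abelian groups.

The substance of the theorem on algebraic fields is the lower bound, and the
proof in \cite{HKMS15} is the only earlier one we know. It is a priority
construction on an infinitely branching tree. Some nodes guess whether a given
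partial structure is a copy of the field being built, while others build copies
of their own and diagonalize. To keep the strategies algebraically independent,
it uses linearly disjoint extensions with Galois group $S_7$, obtained from the
Chebotarev Density Theorem and $p$-adic arguments.

Here we prove the same theorem (Theorem \ref{thm:main}) using fields given by a
formula. For c.e.\ sets $B\subseteq A$, the field $F(A,B)$ is generated by
certain roots of $2$ and roots of unity, whose independence comes from
Eisenstein's criterion. Theorem \ref{thm:criterion} says that $F(A,B)$ is
computably categorical if and only if
$$ W\cup\Abar\text{ is c.e.\ for every c.e.\ set }W\supseteq A-B,$$
where $\Abar=\omega-A$. What remains is a problem about sets, which we solve
with a one-line recursion for each $W_e$. These recursions do not interact, so
there is no tree, no injury, and no guessing about copies of the field.

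Several of the ideas are borrowed. The pattern of a witness, a tag on that
witness, and later untagged conjugates comes from \cite{HKMS15}, as does the
argument for the upper bound. Indeed, the proof of \cite[Theorem 3.5]{HKMS15}
illustrates this pattern with cube roots of $2$, and sets them aside because
all requirements would share the same roots of unity. We avoid that obstacle by
giving each witness its own prime exponent. The displayed condition is a
special case of the one defining Lachlan's small subsets \cite{L68}. Our
recursion adapts the usual strategy for making a subset small, and its
treatment of columns follows Shoenfield's Thickness Lemma (see
\cite[Chapters VIII and X]{S87} for both). Our contribution is the equivalence
in Theorem \ref{thm:criterion} and the short reduction that it permits. No
result about categoricity or small subsets is assumed in the proof of Theorem
\ref{thm:main}.

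\section{Useful Results on Algebraic Fields}
\label{sec:fields}

We begin with two standard facts; compare \cite[Lemma 2.1 and
Corollary 2.7]{HKMS15}. The language of fields is $\{0,1,+,\cdot\}$.

\begin{lemma}
\label{lemma:onto}
Every embedding of an algebraic field $F$ into itself is onto.
\end{lemma}
\begin{proof}
For each nonzero polynomial over the prime subfield, the embedding maps the
finite set of its roots in $F$ injectively into itself, hence onto itself.
These sets cover $F$.
\end{proof}

\begin{lemma}
\label{lemma:iso}
Countable algebraic fields $F$ and $E$ which satisfy the same existential
sentences are isomorphic.
\end{lemma}
\begin{proof}
The fields have the same characteristic, so we identify their prime subfields.
Write $F$ as the union of finite sets $Z_0\subseteq Z_1\subseteq\cdots$.
Consider the injections $Z_k\to E$ which send each element to a root of its
minimal polynomial and preserve all equations $x+y=z$ and $xy=z$ holding in
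$Z_k$. For each $k$ there are finitely many of these, and by hypothesis there
is at least one. K\"onig's Lemma yields an embedding $F\to E$. By symmetry
there is also an embedding $E\to F$, and Lemma \ref{lemma:onto}, applied to the
composites, shows that both are onto.
\end{proof}

Now fix a computable algebraic closure $\Qbar$ of $\Q$ (see \cite{R60}), and
let $p_0<p_1<\cdots$ be the odd primes. By searching in $\Qbar$, compute for
each $i$ a root $t_i$ of $X^{p_i^2}-2$ and a primitive $p_i^2$-th root of unity
$\eta_i$. Set
$$ w_i=t_i^{p_i},\qquad \zeta_i=\eta_i^{p_i},\qquad
\Omega=\Q(t_i,\eta_i : i\in\omega).$$
Thus $w_i$ is a $p_i$-th root of $2$, and $\zeta_i$ is a primitive $p_i$-th
root of unity. The generators of $\Omega$ can be moved independently of one
another.

\begin{lemma}
\label{lemma:indep}
For each $i$, let $t_i'\in\Qbar$ be a root of $X^{p_i^2}-2$, and let
$\eta_i'\in\Qbar$ be a primitive $p_i^2$-th root of unity. Then some
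automorphism of $\Omega$ maps $t_i\mapsto t_i'$ and $\eta_i\mapsto\eta_i'$ for
all $i$.
\end{lemma}
\begin{proof}
Fix $k$, and let $m=\prod_{i\leq k}p_i^2$ and $d=\prod_{i\leq k}p_i(p_i-1)$.
The field $\Omega_k=\Q(t_i,\eta_i:i\leq k)$ is Galois over $\Q$ and contains
the $m$-th cyclotomic field $L$, which has degree $d$. Since $m$ is odd, $2$ is
unramified in $L$. Hence each $X^{p_i^2}-2$ is irreducible over $L$, by
Eisenstein's criterion at a prime above $2$. It follows that $m$ divides
$[\Omega_k:L]$, so $\Omega_k$ has at least $md$ automorphisms. An automorphism
is determined by its values on the generators, and there are exactly $md$
choices of $(t_i',\eta_i')_{i\leq k}$. So each choice is realized by a unique
automorphism of $\Omega_k$. Take the union of these automorphisms over all $k$.
\end{proof}

\begin{definition}
\label{defn:field}
For $B\subseteq A\subseteq\omega$, let
$$ F(A,B)=\Q\bigl(\{w_i:i\in\omega\}\cup\{t_i:i\in A\}
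\cup\{\zeta_i:i\in B\}\bigr).$$
An \emph{$i$-witness} in a field $E$ is a root of $X^{p_i}-2$ in $E$. It is
\emph{tagged} if it has a $p_i$-th root in $E$.
\end{definition}

Putting $i$ into $A$ tags $w_i$, and putting $i$ into $B$ adds further
$i$-witnesses, none of them tagged.

\begin{lemma}
\label{lemma:witness}
Let $E\cong F(A,B)$.
\begin{enumerate}
\item If $i\notin B$, then $E$ has exactly one $i$-witness.
\item If $i\in A$, then $E$ has exactly one tagged $i$-witness.
\item Suppose we are given, in $E$, an $i$-witness $u_i$ for each $i$, a
$p_i$-th root $v_i$ of $u_i$ for each $i\in A$, and a primitive $p_i$-th root
of unity $z_i$ for each $i\in B$. Then the assignments $w_i\mapsto u_i$,
$t_i\mapsto v_i$, $\zeta_i\mapsto z_i$ extend to an isomorphism from $F(A,B)$
onto $E$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $E=F(A,B)$. Each part uses Lemma \ref{lemma:indep}.

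(1) The automorphism of $\Omega$ which inverts $\eta_i$ and fixes the other
generators of $\Omega$ is the identity on $E$, but moves $\zeta_i$. So
$\zeta_i\notin E$. The quotient of two distinct $i$-witnesses would be a
primitive $p_i$-th root of unity, so $w_i$ is the only one.

(2) The automorphism which sends $\eta_i$ to $\eta_i^{1+p_i}$ and fixes the
other generators of $\Omega$ also fixes $\zeta_i$, hence is the identity on
$E$. So $\eta_i\notin E$. If $v\in E$ and $v^{p_i}$ were an $i$-witness other
than $w_i$, then $v/t_i$ would be a primitive $p_i^2$-th root of unity in $E$.
So $w_i$ is the only tagged one.

(3) Let $t_i'\in\Qbar$ be a $p_i$-th root of $u_i$, taking $t_i'=v_i$ when
$i\in A$. Let $\eta_i'$ be a $p_i$-th root of $z_i$ when $i\in B$, and let
$\eta_i'=\eta_i$ otherwise. The resulting automorphism of $\Omega$ has the
required values on the generators of $E$. It therefore maps $E$ into $E$, and
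onto $E$ by Lemma \ref{lemma:onto}.
\end{proof}

A subfield of $\Qbar$ with a c.e.\ generating set is c.e., and we regard it as
a computable field by pulling back its operations along a computable one-to-one
enumeration. In particular, when $A$ and $B$ are c.e., $F(A,B)$ is a computable
algebraic field, uniformly in indices for $A$ and $B$. An isomorphism from such
a field to a computable field is computable as soon as its values on the
generators are, since we can search for an expression of any given element as a
polynomial over $\Q$ in the generators.

\section{Computable Categoricity}
\label{sec:cc}

Lachlan's condition for a c.e.\ set $B$ to be a \emph{small} subset of a c.e.\
set $A$ is that $W\cup(U-A)$ be c.e.\ whenever $U$ and $W$ are c.e.\ and
$W\supseteq U\cap(A-B)$; see \cite{L68,LS80}. We need only the case $U=\omega$.
This case is known to be related to splittings of $A$ (see
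\cite[Lemma 4.1.2]{N13}), and a splitting will appear in the proof below.

\begin{definition}
\label{defn:small}
Let $B\subseteq A$ be c.e.\ sets. We call $B$ \emph{weakly small} in $A$ if
$W\cup\Abar$ is c.e.\ for every c.e.\ set $W\supseteq A-B$.
\end{definition}

\begin{theorem}
\label{thm:criterion}
For c.e.\ sets $B\subseteq A$, the field $F=F(A,B)$ is computably categorical
if and only if $B$ is weakly small in $A$.
\end{theorem}
\begin{proof}
Suppose that $B$ is weakly small in $A$, and let $E\cong F$ be computable. Let
$y_i$ be the first $i$-witness found by a search through $E$, and consider the
c.e.\ set
$$ W=\{i : y_i\text{ is tagged in }E\}.$$
Parts (1) and (2) of Lemma \ref{lemma:witness} give $A-B\subseteq W$. Hence
$W\cup\Abar$ is c.e.

Given $i$, enumerate $A$ and $W\cup\Abar$ until $i$ appears in one of them. If
it appears first in $A$, search for a tagged $i$-witness in $E$ and call it
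$u_i$. Otherwise let $u_i=y_i$. In either case $u_i$ is an $i$-witness, and it
is tagged if $i\in A$. So we can search in $E$ for a $p_i$-th root $v_i$ of
$u_i$ when $i\in A$, and for a primitive $p_i$-th root of unity $z_i$ when
$i\in B$. Lemma \ref{lemma:witness}(3) now gives a computable isomorphism from
$F$ onto $E$.

Conversely, suppose that $F$ is computably categorical, and let
$W\supseteq A-B$ be c.e. Each element of $A$ eventually appears in $B$ or in
$W$. According to which happens first, split $A$ into disjoint c.e.\ sets
$A_0\subseteq B$ and $A_1\subseteq W$. By Lemma \ref{lemma:indep}, there is an
automorphism $\sigma$ of $\Omega$ which sends $t_i$ to $\eta_it_i$ for
$i\in A_0$ and fixes all other generators of $\Omega$. Then
$\sigma(w_i)=\zeta_iw_i$ for $i\in A_0$, and $\sigma(w_i)=w_i$ otherwise. Since
$A_0\subseteq B$, the field $E=\sigma(F)$ is generated by
$$ \{w_i:i\in\omega\}\cup\{\eta_it_i:i\in A_0\}\cup\{t_i:i\in A_1\}
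\cup\{\zeta_i:i\in B\}.$$
This set is c.e., although $\sigma$ need not be computable. So there is a
computable isomorphism $g:F\to E$, and the set $R=\{i:g(w_i)=w_i\}$ is
computable.

If $i\notin A$, then $w_i$ is the only $i$-witness in $E$, so $i\in R$. If
$i\in A_0$, then $g(w_i)$ must be the unique tagged $i$-witness $\zeta_iw_i$ of
$E$, so $i\notin R$. Thus $\Abar\subseteq R\subseteq\Abar\cup A_1$, and
$W\cup\Abar=W\cup R$ is c.e.
\end{proof}

\section{Complexity of Computable Categoricity}
\label{sec:complexity}

Let $C_e$ be the structure on $\omega$, if there is one, whose atomic diagram
is decided by the $e$-th partial computable function $\varphi_e$, and let
$$ I=\{e : C_e\text{ is a computably categorical algebraic field}\}.$$
The upper bound is obtained as in \cite[Proposition 5.3]{HKMS15}.

\begin{proposition}
\label{prop:upper}
The set $I$ is $\Pi^0_4$.
\end{proposition}
\begin{proof}
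The statement that $C_e$ is an algebraic field is $\Pi^0_2$. It says that
$\varphi_e$ is total and describes a structure, that the field axioms hold, and
that each element is a root of a polynomial in $\Z[X]$ whose leading
coefficient is nonzero in $C_e$. For algebraic fields, $C_e\cong C_i$ is
$\Pi^0_2$ by Lemma \ref{lemma:iso}. The statement that $\varphi_j$ is an
isomorphism from $C_e$ onto $C_i$ is also $\Pi^0_2$. Now $e\in I$ if and only
if $C_e$ is an algebraic field and, for every $i$ such that $C_i$ is an
algebraic field isomorphic to $C_e$, some $\varphi_j$ is an isomorphism from
$C_e$ onto $C_i$. This condition is $\Pi^0_4$.
\end{proof}

For the lower bound we need two lemmas about sets. Fix a computable bijection
$\la\cdot,\cdot,\cdot\ra:\omega^3\to\omega$, write $\col(\la a,b,c\ra)=a$, and
call $A^{[a]}=\{x\in A:\col(x)=a\}$ the $a$-th \emph{column} of $A$. The first
lemma is a form of Rogers' theorem that the index set of the computable sets is
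$\Sigma^0_3$-complete (see \cite[Chapter IV]{S87}). We include a direct proof.

\begin{lemma}
\label{lemma:columns}
For every $\Pi^0_4$ set $S$ we can compute, from $n$, an index for a c.e.\ set
$A$ such that $n\in S$ if and only if every column of $A$ is computable.
\end{lemma}
\begin{proof}
Choose a c.e.\ relation $P$ such that
$n\in S\iff\forall a\,\exists b\,\forall c\,P(n,a,b,c)$. With $K$ the halting
set, let
$$ A=\{\la a,b,c\ra : b\in K\text{ or }
(\exists b'\leq b)(\forall c'\leq c)\,P(n,a,b',c')\}.$$
Fix $a$. Each set $J_b=\{c:\la a,b,c\ra\in A\}$ is an initial segment of
$\omega$, so it is either finite or all of $\omega$. If some $b_0$ satisfies
$\forall c\,P(n,a,b_0,c)$, then $J_b=\omega$ for all $b\geq b_0$, and $A^{[a]}$
is computable. If there is no such $b_0$, then for each $b$ the second
alternative in the definition of $A$ fails for all large $c$. In that case
$b\notin K\iff\exists c\,(\la a,b,c\ra\notin A)$, and so $A^{[a]}$ is not
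computable.
\end{proof}

In the second lemma we try, for each $e$, to make $A-B\subseteq W_e$ false by
keeping a finite subset $D_e$ of $A-W_e$ out of $B$. If this attempt fails, it
enumerates $W_e\cup\Abar$ outside the first $e$ columns.

\begin{lemma}
\label{lemma:small}
From an index for a c.e.\ set $A$ we can compute an index for a c.e.\ set
$B\subseteq A$ such that $B$ is weakly small in $A$ if and only if every column
of $A$ is computable.
\end{lemma}
\begin{proof}
Let $A_s$ and $W_{e,s}$ be the finite parts of $A$ and of the $e$-th c.e.\ set
$W_e$ enumerated by stage $s$. Set $V_{e,0}=\emptyset$ and
$$ V_{e,s+1}=
\begin{cases}
V_{e,s}\cup\{x\leq s : x\notin A_s\ \&\ \col(x)\geq e\},
 & \text{if }V_{e,s}\cap A_s\subseteq W_{e,s};\\
V_{e,s}, & \text{otherwise.}
\end{cases}$$
Then define
$$ V_e=\bigcup_s V_{e,s},\qquad D_e=(V_e\cap A)-W_e,\qquad
B=A-\bigcup_e D_e.$$
A number $x$ can enter $V_e$ only if $e\leq\col(x)$, and only while it is not
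yet in $A$. Therefore
$$ x\in B\iff\exists s\,\bigl[x\in A_s\ \&\
(\forall e\leq\col(x))(x\in V_{e,s}\implies x\in W_{e,s})\bigr],$$
and $B$ is c.e., uniformly in $A$.

We claim that for each $e$ one of the following holds.
\begin{enumerate}
\item[(i)] $D_e=\emptyset$, and $V_e$ contains every $x\notin A$ with
$\col(x)\geq e$.
\item[(ii)] $D_e$ is finite and nonempty.
\end{enumerate}
If the inclusion $V_{e,s}\cap A_s\subseteq W_{e,s}$ holds for infinitely many
$s$, then $V_e\cap A\subseteq W_e$, and the recursion gives (i). Otherwise
$V_e$ is finite, and hence so is $D_e$. If $D_e$ were empty, the finite set
$V_e\cap A$ would be contained in $W_{e,s}$ for all large $s$, and the
inclusion would hold infinitely often after all. So (ii) holds, and the claim
is proved.

Suppose that every column of $A$ is computable, and let $W_e\supseteq A-B$. The
set $D_e$ is contained in $A-B$ and disjoint from $W_e$, so it is empty and (i)
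holds. Thus
$$ W_e\cup\Abar=W_e\cup V_e\cup\{x\notin A:\col(x)<e\},$$
which is c.e. So $B$ is weakly small in $A$.

Conversely, suppose that $B$ is weakly small in $A$, and fix $a$. The set
$(A-B)^{[a]}$ is contained in $D_0\cup\cdots\cup D_a$, hence is finite. So
$$ W=(A-B)^{[a]}\cup\{x:\col(x)\neq a\}$$
is a computable superset of $A-B$, and $W\cup\Abar$ is c.e. But $W\cup\Abar$ is
the complement of the c.e.\ set $B^{[a]}$. Therefore $B^{[a]}$ is computable,
and so is its finite variant $A^{[a]}$.
\end{proof}

\begin{theorem}[Hirschfeldt, Kramer, Miller, and Shlapentokh]
\label{thm:main}
The index set $I$ of the computably categorical algebraic fields is
$\Pi^0_4$-complete. Indeed, for every $\Pi^0_4$ set $S$ there is a computable
injection $f$ such that $C_{f(n)}$ is an algebraic field for every $n$, and is
computably categorical if and only if $n\in S$.
\end{theorem}
\begin{proof}
Proposition \ref{prop:upper} gives the upper bound. Given $n$, obtain $A$ from
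Lemma \ref{lemma:columns} and then $B$ from Lemma \ref{lemma:small}. Let $f(n)$
be an index for $F(A,B)$, padded to make $f$ injective. By those two lemmas and
Theorem \ref{thm:criterion},
\begin{align*}
n\in S &\iff\text{every column of $A$ is computable}\\
&\iff B\text{ is weakly small in }A\\
&\iff F(A,B)\text{ is computably categorical.}\qedhere
\end{align*}
\end{proof}

We also recover the separation of the two notions in Definition \ref{defn:cc},
which was proved for algebraic fields in \cite[Section 4]{HKMS15}.

\begin{corollary}
\label{cor:notrcc}
For some c.e.\ sets $B\subseteq A$, the field $F(A,B)$ is computably
categorical but not relatively computably categorical.
\end{corollary}
\begin{proof}
Otherwise the function $f$ above would reduce a $\Pi^0_4$-complete set to the
index set of the relatively computably categorical structures, which is
$\Sigma^0_3$ by \cite{DKLT13}.
\end{proof}

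\section{Conclusions and Questions}
\label{sec:conc}

The full complexity of computable categoricity for algebraic fields is already
present among fields generated by roots of $2$ and roots of unity. For the
fields $F(A,B)$ it has a simple source. In any computable copy, the indices $i$
for which the first $i$-witness is tagged form a c.e.\ set $W\supseteq A-B$,
and an enumeration of $W\cup\Abar$ suffices to compute an isomorphism. This is
why the proof can work with a list of c.e.\ sets in place of a list of
potential copies.

The example in \cite[Theorem 4.1]{HKMS15} has a further property, which
Corollary \ref{cor:notrcc} does not provide: the relation of lying in the same
orbit under automorphisms is not $\Sigma^0_2$. There each witness may be tagged
infinitely often, whereas ours are tagged at most once. It would be interesting
to know whether computable categoricity for fields with such repeated tags is
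also equivalent to a natural property of c.e.\ sets. One may likewise ask
whether an analogue of Theorem \ref{thm:criterion} holds for some family of
torsion abelian groups. Together with Lemmas \ref{lemma:columns} and
\ref{lemma:small}, it would give another proof of the lower bound in
\cite{MN18}.

\begin{thebibliography}{99}

\bibitem{AKMS89}
C.J.\ Ash, J.F.\ Knight, M.\ Manasse, and T.A.\ Slaman,
\emph{Generic copies of countable structures},
Ann.\ Pure Appl.\ Logic \textbf{42} (1989), 195--205.

\bibitem{C90}
J.\ Chisholm,
\emph{Effective model theory vs.\ recursive model theory},
J.\ Symbolic Logic \textbf{55} (1990), 1168--1191.

\bibitem{DKLLMT15}
R.G.\ Downey, A.M.\ Kach, S.\ Lempp, A.E.M.\ Lewis-Pye, A.\ Montalb\'an, and
D.D.\ Turetsky,
\emph{The complexity of computable categoricity},
Adv.\ Math.\ \textbf{268} (2015), 423--466.

\bibitem{DKLT13}
R.G.\ Downey, A.M.\ Kach, S.\ Lempp, and D.D.\ Turetsky,
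\emph{Computable categoricity versus relative computable categoricity},
Fund.\ Math.\ \textbf{221} (2013), 129--159.

\bibitem{FS56}
A.\ Fr\"ohlich and J.C.\ Shepherdson,
\emph{Effective procedures in field theory},
Philos.\ Trans.\ Roy.\ Soc.\ London Ser.\ A \textbf{248} (1956), 407--432.

\bibitem{HKMS15}
D.R.\ Hirschfeldt, K.\ Kramer, R.\ Miller, and A.\ Shlapentokh,
\emph{Categoricity properties for computable algebraic fields},
Trans.\ Amer.\ Math.\ Soc.\ \textbf{367} (2015), 3981--4017; arXiv:1111.1211.

\bibitem{L68}
A.H.\ Lachlan,
\emph{The elementary theory of recursively enumerable sets},
Duke Math.\ J.\ \textbf{35} (1968), 123--146.

\bibitem{LS80}
M.\ Lerman and R.I.\ Soare,
\emph{$d$-simple sets, small sets, and degree classes},
Pacific J.\ Math.\ \textbf{87} (1980), 135--155.

\bibitem{MN18}
A.G.\ Melnikov and K.M.\ Ng,
\emph{Computable torsion abelian groups},
Adv.\ Math.\ \textbf{325} (2018), 864--907.

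\bibitem{MPSS18}
R.\ Miller, B.\ Poonen, H.\ Schoutens, and A.\ Shlapentokh,
\emph{A computable functor from graphs to fields},
J.\ Symbolic Logic \textbf{83} (2018), 326--348.

\bibitem{N13}
A.\ Nies,
\emph{Coding Methods in Computability Theory and Complexity Theory},
arXiv:1308.6399.

\bibitem{R60}
M.O.\ Rabin,
\emph{Computable algebra, general theory and theory of computable fields},
Trans.\ Amer.\ Math.\ Soc.\ \textbf{95} (1960), 341--360.

\bibitem{S87}
R.I.\ Soare,
\emph{Recursively Enumerable Sets and Degrees},
Springer-Verlag, Berlin, 1987.

\end{thebibliography}

\end{document}
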